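\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DT}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vp}{\bm{\varphi}}
\newcommand{\vz}{\bm{\zeta}}
\newcommand{\Wt}[1]{\bm{W}^{1,#1}_{\tau}}
\newcommand{\Vs}[1]{\bm{V}^{#1}}

\begin{document}

\title{Stokes equations with Navier boundary condition:\\ a short proof of the $L^p$-theory}
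\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Acevedo, Amrouche, Conca and Ghosh on the Stokes equations with Navier boundary condition in a bounded $\mathcal C^{1,1}$ domain of $\R^3$. One argument, based on Mikhlin's theorem and using no earlier $L^p$ result for the Stokes system, gives existence and uniqueness in $\bm W^{1,p}$, $1<p<\infty$, under their hypothesis on the friction coefficient $\alpha$, together with an estimate that is uniform for constant $\alpha$. Strong solutions follow from the same lemma. We also show that two of the original statements need a further hypothesis: $\bm W^{2,p}$-regularity requires some smoothness of the curvature, and for $p\ne2$ no estimate is uniform over all functions $\alpha\ge1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\R^3$ is a bounded domain whose boundary $\Gamma$ is of class $\mathcal C^{1,1}$ and may have several components. We look for a velocity $\vu$ and a pressure $\pi$ such that
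\begin{equation}\label{S}\tag{S}
\begin{cases}
-\Delta\vu+\nabla\pi=\vf+\dv\FF,\quad \dv\vu=0&\text{in }\Omega,\\
\vu\cdot\vn=0,\quad [(2\DT\vu+\FF)\vn]_\tau+\alpha\vu_\tau=\vh&\text{on }\Gamma.
\end{cases}
\end{equation}
Here $\DT\vu$ is the symmetric part of $\nabla\vu$, $\vn$ is the exterior unit normal, and the index $\tau$ marks tangential parts. The boundary condition is Navier's law of slip with friction. It leads from perfect slip at $\alpha=0$ to adherence as $\alpha\to\infty$.

The Hilbert theory goes back to Solonnikov and \v S\v cadilov \cite{SS} and Beir\~ao da Veiga \cite{BdV}, and Amrouche and Rejaiba \cite{AR} developed the $L^p$-theory for $\alpha=0$. Acevedo, Amrouche, Conca and Ghosh \cite{AACG} allowed unbounded $\alpha$ and studied how the estimates depend on it. Their existence proof rests on an $L^p$ inf-sup condition for the curl, taken from the theory of vector potentials, and their strong solutions come from \cite{AR}. Their uniform estimate has a separate proof, through a Caccioppoli inequality, a boundary H\"older estimate, a reverse H\"older inequality and Shen's real-variable method.

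The proofs closest to ours are those of Antil, Nochetto and Sodr\'e \cite{ANS} and of Breit and Schwarzacher \cite{BS}, who treat rougher domains. Both flatten the boundary and reflect, the first with the Piola transform and index theory, the second with Sobolev multipliers. Their model problem is the frictionless one, which gives no uniformity as $\alpha\to\infty$. The resolvent problem with constant friction was studied by Fourier multipliers by Saal \cite{Saal} and by Shibata and Shimada \cite{ShSh}. Recently Li and Han \cite{LH} proved a local $H^2$-estimate in the plane that is uniform in a constant friction coefficient.

In this note we keep the friction in the model problem, so that existence and uniformity are proved together. Two observations make this short.
\begin{itemize}
\item On a plane, the friction force is the divergence of a singular integral of the frictionless solution, with bounds independent of the coefficient. This is formula \eqref{key}.
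\item If the velocity is written in a suitably scaled orthogonal frame, then cutting off and flattening leave the friction term exactly unchanged. No error term contains the coefficient.
\end{itemize}
After that, one contraction argument raises the integrability of the Lax--Milgram solution. We need no solvability theory in the half-space, no Fredholm theory and no correction of the divergence in the charts.

The other ingredients are borrowed. Flattening and reflection are used as in \cite{ANS,BS}. Writing a boundary value as the integral of a normal derivative is known as Volevich's trick. The perturbation argument is of the kind used by Meyers \cite{Me}, and the difference quotients are Nirenberg's. The iteration over exponents and the duality argument for $p<2$ follow \cite{AACG}.

\section{Main results}

As in \cite{AACG}, we assume that $\vh\cdot\vn=0$, that $\alpha\ge0$, that $\alpha>0$ on a set of positive surface measure, and that
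\begin{equation}\label{t}
\alpha\in L^{t}(\Gamma),\qquad t=2\ \text{ if }p=2,\qquad \max\{2,\tfrac23p,\tfrac23p'\}<t<\infty\ \text{ if }p\neq2 .
\end{equation}
We put $r(p)=\max\{1,\frac{3p}{p+3}\}$ for $p\ne\frac32$, and fix any $r(\frac32)>1$. The estimates involve the distance from $\alpha$ to the constants,
\[
\omega(\alpha)=\inf_{\lambda\ge0}\|\alpha-\lambda\|_{L^t(\Gamma)},
\]
and the coercivity constant $\kappa(\alpha)\in(0,1]$ of the energy, defined in \eqref{kappa}.

\begin{theorem}[\textbf{Weak solutions and estimates}]\label{weak}
Let $1<p<\infty$, let $\alpha$ satisfy \eqref{t}, and let
\[
\vf\in\bm L^{r(p)}(\Omega),\qquad \FF\in\mathbb L^p(\Omega),\qquad \vh\in\bm W^{-\frac1p,p}(\Gamma).
\]
Then \eqref{S} has exactly one solution $(\vu,\pi)\in\bm W^{1,p}(\Omega)\times L^p_0(\Omega)$, and
\begin{equation}\label{est}
\|\vu\|_{W^{1,p}}+\|\pi\|_{L^p}\le C\,\frac{(1+\omega(\alpha))^N}{\kappa(\alpha)}
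\Big(\|\vf\|_{L^{r(p)}}+\|\FF\|_{L^p}+\|\vh\|_{W^{-\frac1p,p}(\Gamma)}\Big).
\end{equation}
The constants $C$ and $N$ depend only on $\Omega$ and the exponents, and $N=0$ if $p=2$. Moreover:\\
{\bf (i)} $\kappa(\alpha)\ge c(\Omega)>0$ if $\Omega$ is not axisymmetric;\\
{\bf (ii)} $\kappa(\alpha)\ge c(\Omega)\min\{2,\alpha_*\}$ if $\alpha\ge\alpha_*>0$.
\end{theorem}

We say that $\Gamma$ is \emph{of class $W^{3-1/q,q}$} if $\nabla_\tau\vn\in W^{1-1/q,q}(\Gamma)$. Since Lipschitz functions multiply $W^{1-1/q,q}$, this means that the functions whose graphs describe $\Gamma$ have second derivatives in $W^{1-1/q,q}_{\rm loc}$. A $\mathcal C^{2,1}$ boundary has this property for every $q$.

\begin{theorem}[\textbf{Strong solutions}]\label{strong}
Let $q=p$ if $p>\frac32$, and let $q>\frac32$ otherwise. In Theorem \ref{weak}, suppose also that $\Gamma$ is of class $W^{3-1/q,q}$ and
\[
\FF=0,\qquad\vf\in\bm L^p(\Omega),\qquad\vh\in\bm W^{1-\frac1p,p}(\Gamma),\qquad\alpha\in W^{1-\frac1q,q}(\Gamma).
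\]
Then $(\vu,\pi)\in\bm W^{2,p}(\Omega)\times W^{1,p}(\Omega)$. If $\alpha$ is constant, then
\[
\|\vu\|_{W^{2,p}}+\|\pi\|_{W^{1,p}}\le\frac{C(\Omega,p,q)}{\kappa(\alpha)}\Big(\|\vf\|_{L^p}+\|\vh\|_{W^{1-\frac1p,p}(\Gamma)}\Big).
\]
\end{theorem}

\begin{remark}
We compare these statements with the arXiv text of \cite{AACG}. Its applications to the Navier--Stokes equations are not reproved here.

{\bf 1.} Theorem 2.1(i) there is contained in Theorem \ref{weak}, with the same hypotheses.

{\bf 2.} Theorem 2.1(ii) there is the regularity assertion of Theorem \ref{strong}, with $\Gamma$ only $\mathcal C^{1,1}$. \emph{In that generality it is false for every $p$.} Proposition \ref{nec1} shows that $\Gamma$ must be of class $W^{3-1/p,p}$. Our added hypothesis is therefore necessary and sufficient when $p>\frac32$.

{\bf 3.} Theorem 2.2 there is \eqref{est}, in the cases (i) and (ii), without the factor $(1+\omega(\alpha))^N$. We obtain it for all $\alpha$ when $p=2$. For every $p$ we obtain it for constant $\alpha$, and more generally whenever $\omega(\alpha)$ stays bounded. This covers both limits taken in \cite{AACG}: $\alpha\to0$ in $L^t(\Gamma)$, and $\alpha\to\infty$ through constants. \emph{For unrestricted $\alpha$ it is false for every $p\ne2$ and every $\Omega$}, by Proposition \ref{nec2}.
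\end{remark}

\section{Notations and preliminary results}

For a domain $D$, let $\Wt p(D)$ consist of the fields in $\bm W^{1,p}(D)$ with zero normal trace, and put $X_p(D)=\Wt p(D)\times L^p(D)$. We omit $D$ when $D=\Omega$. The divergence-free fields of $\Wt p$ form the space $\Vs p$, and $L^p_0$ consists of the $L^p$ functions of mean zero. Set
\[
a_\alpha(\vu,\vp)=2\int_\Omega\DT\vu:\DT\vp+\int_\Gamma\alpha\,\vu\cdot\vp,\qquad
\ell(\vp)=\int_\Omega(\vf\cdot\vp-\FF:\nabla\vp)+\langle\vh,\vp\rangle_\Gamma .
\]
As usual, the tangential stress is defined by Green's formula. Thus a solution of \eqref{S} is a pair $U=(\vu,\pi)\in\Vs p\times L^p_0$ with
\begin{equation}\label{W}
a_\alpha(\vu,\vp)-\int_\Omega\pi\dv\vp=\ell(\vp)\qquad\text{for all }\vp\in\Wt{p'}.
\end{equation}
Write $\|\ell\|_{-1,p}$ for the norm in $(\Wt{p'})'$. By the Sobolev and trace theorems, it is at most a constant times the bracket in \eqref{est}. Conversely, no nonzero constant field is tangent to $\Gamma$, so $\|\nabla\vp\|_{L^{p'}}$ is an equivalent norm on $\Wt{p'}$. By Hahn--Banach, every $\ell\in(\Wt{p'})'$ therefore comes from data with
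\begin{equation}\label{HB}
\vf=\bm0,\qquad\vh=\bm0,\qquad\|\FF\|_{L^p}\le C\|\ell\|_{-1,p}.
\end{equation}

Besides the basic theory of Sobolev spaces, we use the following classical facts, in which $1<s<\infty$.
\begin{itemize}
\item \emph{Traces.} The trace maps $W^{1,s}(\Omega)$ onto $W^{1-1/s,s}(\Gamma)$. It maps $W^{1,s}(\Omega)$ into $L^k(\Gamma)$ if $1\le k<\infty$ and $\frac1k\ge\frac3{2s}-\frac12$.
\item \emph{Korn's inequality.} $\|\vu\|_{H^1(\Omega)}\le C(\|\vu\|_{L^2(\Omega)}+\|\DT\vu\|_{L^2(\Omega)})$.
\item \emph{Bogovski\u\i's operator} \cite[Section III.3]{Ga}. The divergence has a bounded linear right inverse $\mathcal B:L^s_0(\Omega)\to\bm W^{1,s}_0(\Omega)$.
\item \emph{Mikhlin's theorem} \cite[Chapter IV]{St}. If $\mu$ is smooth on $\R^d\setminus\{0\}$ and $|\xi|^{j}|\nabla^j\mu(\xi)|\le c$ for $0\le j\le d+1$, then the Fourier multiplier $\mu$ has norm at most $C(d,s)c$ on $L^s(\R^d)$.
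\item \emph{The Hardy--Littlewood--Sobolev inequality} \cite[Chapter V]{St}. If $s>\frac32$, the Newtonian potential $z$ of a compactly supported $g$ on $\R^3$ satisfies $\|\nabla z\|_{L^s}\le C\|g\|_{L^{3s/(s+3)}}$.
\end{itemize}

\begin{lemma}\label{holder}
Let $p\ge2$, let $t$ be as in \eqref{t}, and put $\delta=\frac13-\frac2{3t}$. If $2\le m\le s\le p$ and $\frac1m-\frac1s\le\delta$, then
\[
\Big|\int_\Gamma\beta\,\vu\cdot\vp\Big|\le C\|\beta\|_{L^t(\Gamma)}\|\vu\|_{W^{1,m}}\|\vp\|_{W^{1,s'}} .
\]
In particular, $a_\alpha$ is bounded on $\Wt p\times\Wt{p'}$.
\end{lemma}

\begin{proof}
Use H\"older's inequality with the exponents $t,k,l$, where $\frac1k=\frac3{2s}-\frac1t>0$ and $\frac1l=1-\frac3{2s}>0$. The trace theorem applies because $\frac1k\ge\frac3{2m}-\frac12$ and $\frac1l=\frac3{2s'}-\frac12$.
\end{proof}

\begin{lemma}\label{pressure}
Let $1<p<\infty$, and let $\vu\in\Vs p$ satisfy $a_\alpha(\vu,\cdot)=\ell$ on $\Vs{p'}$. Then \eqref{W} holds for exactly one $\pi\in L^p_0$, and $\|\pi\|_{L^p}\le C(\Omega,p)(\|\vu\|_{W^{1,p}}+\|\ell\|_{-1,p})$.
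\end{lemma}

\begin{proof}
For $\vp=\mathcal Bg$ with $g\in L^{p'}_0$, equation \eqref{W} reads $\int_\Omega\pi g=a_0(\vu,\mathcal Bg)-\ell(\mathcal Bg)$. This defines $\pi$ and bounds it. A general $\vp$ differs from $\mathcal B\dv\vp$ by an element of $\Vs{p'}$.
\end{proof}

\section{Stokes equations: $L^2$-theory}\label{L2}

Define
\begin{equation}\label{kappa}
\kappa(\alpha)=\inf\{a_\alpha(\vu,\vu):\ \vu\in\Vs2,\ \|\vu\|_{H^1}=1\}.
\end{equation}
Compactly supported fields show that $\kappa(\alpha)\le1$.

\begin{proof}[\textbf{Proof of Theorem \ref{weak} for $p=2$, and of (i) and (ii)}]
Suppose that $\kappa(\alpha)=0$. By Korn's inequality and Rellich's theorem, a minimizing sequence has a subsequence that converges in $\bm H^1$. The limit is a nonzero rigid field, tangent to $\Gamma$, which vanishes almost everywhere on $\{\alpha>0\}$. But the zeros of a nonzero rigid field lie on a line. Hence $\kappa(\alpha)>0$. The Lax--Milgram theorem and Lemma \ref{pressure} now give a unique solution, with
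\begin{equation}\label{energy}
\|U\|_{X_2}\le C(\Omega)\,\kappa(\alpha)^{-1}\|\ell\|_{-1,2}.
\end{equation}

If $\kappa(0)=0$, the same argument gives a nonzero rigid field tangent to $\Gamma$. Its flow preserves the bounded set $\Omega$, so it consists of the rotations about an axis, and $\Omega$ is axisymmetric. Since $\kappa(\alpha)\ge\kappa(0)$, this proves (i). For (ii), note that $\kappa(\alpha)\ge\frac12\min\{2,\alpha_*\}\,\kappa(2)$.
\end{proof}

\section{Stokes equations: $L^p$-theory}

We treat the velocity gradient and the pressure as one unknown. For $V=(\vv,\sigma)$ put $JV=(\nabla\vv,\sigma)$, with values in $\R^{3\times3}\times\R=\R^{10}$. Let $A$ be the constant matrix given by $AJV=(2\DT\vv-\sigma I,-\dv\vv)$. For $Z=(\vz,\rho)$ we then have
\[
AJV\cdot JZ=2\DT\vv:\DT\vz-\sigma\dv\vz-\rho\dv\vv .
\]
A prime on a vector denotes its first two components. In this section $\lambda\ge0$ is a number, and \emph{no constant $C$ depends on $\lambda$}.

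\subsection{Flat boundary}

\begin{lemma}[\textbf{Friction on a plane}]\label{plane}
There are linear operators $S_\lambda$, bounded on $L^s(\R^3;\R^{10})$ for all $1<s<\infty$ with norms at most $C_s$, with the following property. If $V\in X_2(\R^3)$ and $G\in L^2(\R^3;\R^{10})$ satisfy
\begin{equation}\label{P}
\int_{\R^3}AJV\cdot JZ+2\lambda\int_{\{y_3=0\}}\vv'\cdot\vz'=\int_{\R^3}G\cdot JZ\qquad\text{for all }Z\in X_2(\R^3),
\end{equation}
then $JV=S_\lambda G$.
\end{lemma}

\begin{proof}
Write $G=(\mathbb G,\gamma)$ and $\vb=\vv'(\cdot,0)$. Equation \eqref{P} says that
\[
-\Delta\vv+\nabla(\sigma+\gamma)=-\dv\mathbb G-2\lambda(\vb,0)\,\delta_{\{y_3=0\}},\qquad-\dv\vv=\gamma .
\]
Let a hat denote the Fourier transform in $y$, with dual variable $k=(\xi,k_3)$, and a tilde the transform in $y'$ only. Then, almost everywhere,
\begin{equation}\label{F}
\hat\vv=\hat\vw-\frac{2\lambda}{|k|^2}\Big(I-\frac{k\otimes k}{|k|^2}\Big)(\tilde\vb,0),
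\qquad
\hat\vw:=\frac{ik\hat\gamma}{|k|^2}-\Big(I-\frac{k\otimes k}{|k|^2}\Big)\frac{i\hat{\mathbb G}k}{|k|^2}.
\end{equation}

{\bf (i) $\lambda=0$.} Here $\vv=\vw$ and $\hat\sigma=-2\hat\gamma-k\cdot\hat{\mathbb G}k/|k|^2$. So $JV=S_0G$, where the symbol of $S_0$ is homogeneous of degree zero and smooth away from the origin. Mikhlin's theorem applies. Note that, for any $G\in L^2$, $\nabla\vw$ is the matrix part of $S_0G$.

{\bf (ii) $\lambda>0$.} For almost every $\xi$, the functions $\tilde\vv(\xi,\cdot)$, $\tilde\vw(\xi,\cdot)$ and $\tilde\vz(\xi,\cdot)$ belong to $H^1(\R)$. The inverse transforms of $|k|^{-2}$ and $|k|^{-4}$ in $k_3$ take the values $\frac1{2|\xi|}$ and $\frac1{4|\xi|^3}$ at $y_3=0$. With $Q=\xi\otimes\xi/|\xi|^2$, the first two components of \eqref{F} therefore give
\[
\tilde\vb=\tilde\vw'(\xi,0)-\frac\lambda{|\xi|}\Big(I-\frac Q2\Big)\tilde\vb .
\]
Since $Q$ is a projection, it follows that
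\[
\lambda\tilde\vb=|\xi|\,\mu_\lambda(\xi)\,\tilde\vw'(\xi,0),\qquad
\mu_\lambda(\xi)=\frac{\lambda}{\lambda+|\xi|}(I-Q)+\frac{2\lambda}{\lambda+2|\xi|}\,Q .
\]
For $j=1,2$, let $T_j$ be the multiplier in $y'$ with symbol $i\xi_j|\xi|^{-1}\mu_\lambda(\xi)$. This symbol satisfies Mikhlin's condition for $\lambda=1$, and changing $\lambda$ only dilates it. By Fubini's theorem, $T_j$ is bounded on $L^s(\R^3)$ uniformly in $\lambda$. Now
\[
\lambda\tilde\vb\cdot\overline{\tilde\vz'(\xi,0)}=-\int_0^\infty\partial_3\Big(|\xi|\,\mu_\lambda\tilde\vw'\cdot\overline{\tilde\vz'}\Big)\,dy_3 .
\]
Expand the derivative, write $|\xi|=\sum_j\xi_j^2/|\xi|$ and integrate in $\xi$. Plancherel's theorem yields
\begin{equation}\label{key}
\lambda\int_{\{y_3=0\}}\vv'\cdot\vz'=\sum_{j=1}^2\int_{\{y_3>0\}}\big(T_j\partial_j\vw'\cdot\partial_3\vz'-T_j\partial_3\vw'\cdot\partial_j\vz'\big).
\end{equation}
So the friction term in \eqref{P} equals $\int_{\R^3}R_\lambda S_0G\cdot JZ$, with an operator $R_\lambda$ that is bounded on every $L^s$ uniformly in $\lambda$. Move this term to the right-hand side and apply (i). This proves the lemma with
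\[
S_\lambda=S_0-S_0R_\lambda S_0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{model}
Let $1<s<\infty$, and let $D$ be $\R^3$ or $\R^3_+=\{y_3>0\}$. Let $E(y)$ be a measurable matrix of operator norm at most $\varepsilon_s:=(2\max\{C_2,C_s\})^{-1}$. If $V\in X_2(D)$ and $G\in L^2\cap L^s$ satisfy
\begin{equation}\label{M}
\int_D(A+E)JV\cdot JZ+\lambda\int_{\partial D}\vv\cdot\vz=\int_DG\cdot JZ\qquad\text{for all }Z\in X_2(D),
\end{equation}
then $JV\in L^s$ and $\|JV\|_{L^s}\le2C_s\|G\|_{L^s}$.
\end{proposition}

\begin{proof}
Let $D=\R^3_+$. Put $\iota=\operatorname{diag}(1,1,-1)$ and $Z^*(y)=(\iota\vz(\iota y),\rho(\iota y))$. Then $JZ^*(y)=\Theta JZ(\iota y)$, where $\Theta(P,\rho)=(\iota P\iota,\rho)$ is an orthogonal involution that commutes with $A$. Extend $V$, $G$ and $E$ to $\R^3$ by
\[
V=V^*,\qquad G(\iota y)=\Theta G(y),\qquad E(\iota y)=\Theta E(y)\Theta .
\]
Then $V\in X_2(\R^3)$, because $v_3=0$ on $\partial D$. For $Z\in X_2(\R^3)$, testing \eqref{M} with $Z+Z^*$ gives \eqref{P} with $G-EJV$ in place of $G$. If $D=\R^3$, there is no boundary term, and this holds directly with $\lambda=0$.

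Thus $JV$ is a fixed point in $L^2$ of the map $Y\mapsto S_\lambda(G-EY)$. This map has Lipschitz constant at most $\frac12$ for both the $L^2$ norm and the $L^s$ norm. It has a fixed point in $L^2\cap L^s$, which must be its only fixed point in $L^2$. Hence $JV\in L^s$ and $\|JV\|_{L^s}\le C_s\|G\|_{L^s}+\frac12\|JV\|_{L^s}$.
\end{proof}

\subsection{Localization}\label{loc}

Let $x_0\in\Gamma$ and $\eta>0$. Choose orthonormal coordinates with $x_0=0$ and $\vn(x_0)=-\bm e_3$. In a small ball $O$ about $x_0$, the domain $\Omega$ is given by $x_3>\psi(x')$, where $\psi(0)=0$ and $\nabla\psi(0)=0$. After cutting off $\psi$ and shrinking $O$, we may assume that $\psi\in\mathcal C^{1,1}(\R^2)$ has compact support and $|\nabla\psi|\le\eta$. On $D=\R^3_+$ put
\[
\Phi(y)=(y',y_3+\psi(y')).
\]
This map preserves volume, and the surface element is $(1+|\nabla\psi|^2)^{1/2}dy'$.

Apply the Gram--Schmidt process to the columns of $\nabla\Phi$. This gives an orthogonal matrix $\mathbb O(y')$ whose third column is normal to the graph. With a mollifier $\vartheta\ge0$ on $\R^2$, set
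\begin{equation}\label{frame}
M_0=(1+|\nabla\psi|^2)^{-1/4}\,\mathbb O,\qquad M(y)=\int_{\R^2}M_0(y'-y_3z)\,\vartheta(z)\,dz .
\end{equation}
(The averaging matters only for strong solutions.) The matrix $M_0$ is a smooth function of $\nabla\psi$. Hence $M$ is Lipschitz, $M=M_0$ on $\partial D$, and $|M-I|\le C\eta$.

To $Z=(\vz,\rho)$ we associate the pair $\mathcal TZ=(M\vz,\rho)\circ\Phi^{-1}$. Its velocity is tangent to the graph exactly when $\zeta_3=0$ on $\partial D$. The scalar factor in \eqref{frame} is chosen so that
\begin{equation}\label{exact}
(M\vv\cdot M\vz)\,(1+|\nabla\psi|^2)^{1/2}=\vv\cdot\vz\qquad\text{on }\partial D.
\end{equation}
By the chain rule,
\begin{equation}\label{chain}
(J\mathcal TZ)\circ\Phi=L_1JZ+L_0\vz,\qquad L_1(P,\rho)=(MP(\nabla\Phi)^{-1},\rho).
\end{equation}
Here $L_1$ is Lipschitz and $|L_1-I|\le C\eta$. The entries of $L_0$ are combinations of those of $\nabla M$ with Lipschitz coefficients, so they are bounded.

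For $x_0\in\Omega$ we take a ball $O\subset\Omega$ about $x_0$, with $D=\R^3$, $\Phi=\mathrm{id}$ and $M=I$.

These charts also show that Lipschitz tangent fields are dense in every $\Wt s$. Indeed, a partition of unity and $\mathcal T$ reduce this to the density of $\mathcal D(\overline D)^2\times\mathcal D(D)$ in $\Wt s(D)$.

\begin{lemma}\label{local}
Let $U=(\vu,\pi)$ solve \eqref{W} with $p=2$, $\alpha=\lambda$, $\vh=\bm0$ and $\vf,\FF\in L^2$. Let $\chi\in\mathcal D(O)$, and define $V=(\vv,\sigma)\in X_2(D)$ by $\mathcal TV=\chi U$. Then
\begin{equation}\label{Mloc}
\int_D(A+E)JV\cdot JZ+\lambda\int_{\partial D}\vv\cdot\vz=\int_D(G\cdot JZ+\vg\cdot\vz)\qquad\text{for all }Z\in X_2(D).
\end{equation}
Here $E=L_1^TAL_1-A$ is Lipschitz and tends to zero uniformly as $\eta\to0$. The functions $G$ and $\vg$ vanish outside $\Phi^{-1}(\operatorname{supp}\chi)$, and
\begin{equation}\label{Gg}
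|G|\le C\,(|\FF|+|\vu|)\circ\Phi,\qquad|\vg|\le C\,(|\vf|+|\FF|+|\vu|+|JU|)\circ\Phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi=\mathcal TZ$, with velocity $\vp$. Test \eqref{W} with $\chi\vp$. Using $\dv\vu=0$ and the product rule, we get
\[
\int_\Omega AJ(\chi U)\cdot J\Psi+\lambda\int_\Gamma\chi\vu\cdot\vp=\int_\Omega(G_0\cdot J\Psi+\vg_0\cdot\vp),
\]
where $G_0=A(\vu\otimes\nabla\chi,0)-(\chi\FF,0)$ and $\vg_0=\chi\vf-(\FF+2\DT\vu-\pi I)\nabla\chi$. Now change variables and use \eqref{exact} and \eqref{chain}. This gives \eqref{Mloc} with
\begin{equation}\label{G}
G=L_1^T(G_0\circ\Phi-AL_0\vv),\qquad
\vg=M^T(\vg_0\circ\Phi)+L_0^T\big((G_0-AJ(\chi U))\circ\Phi\big),
\end{equation}
and \eqref{Gg} follows.
\end{proof}

\subsection{Weak solution in $W^{1,p}(\Omega)$}

\begin{proposition}[\textbf{Gain of integrability}]\label{gain}
Let $2\le m\le s<\infty$ with $\frac1m-\frac1s\le\frac13$. Let $U$ solve \eqref{W} with $p=2$ and $\alpha=\lambda$. If $U\in X_m$ and $\ell\in(\Wt{s'})'$, then $U\in X_s$ and
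\[
\|U\|_{X_s}\le C(\Omega,m,s)\big(\|\ell\|_{-1,s}+\|U\|_{X_m}\big).
\]
\end{proposition}

\begin{proof}
Denote the bracket by $K$, and represent $\ell$ as in \eqref{HB} with the exponent $s$. Cover $\overline\Omega$ by finitely many balls $O$ for which $|E|\le\varepsilon_s$. Let $\chi$ belong to a subordinate partition of unity, and apply Lemma \ref{local}. Since $W^{1,m}(\Omega)\subset L^s(\Omega)$, we have
\[
\|\vv\|_{L^s}+\|G\|_{L^s}+\|\vg\|_{L^m}\le CK .
\]
Let $\bm z$ be the Newtonian potential of $\vg$, where $\vg$ is extended evenly if $D=\R^3_+$. Then $\int_D\vg\cdot\vz=\int_D\nabla\bm z:\nabla\vz$ for all $\vz\in\bm H^1(D)$. As $\vg$ has bounded support and $\frac65\le\frac{3s}{s+3}\le m$, we have $\nabla\bm z\in L^2$ and $\|\nabla\bm z\|_{L^s}\le CK$. Proposition \ref{model}, with the datum $G+(\nabla\bm z,0)$, gives $\|JV\|_{L^s}\le CK$. Hence $\|\chi U\|_{X_s}\le CK$, and we sum over the partition.
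\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{weak} for $p\ne2$}]
{\bf (i) $p>2$.} The number $\delta$ of Lemma \ref{holder} lies in $(0,\frac13)$. Choose $2=s_0<\dots<s_N=p$ with $\frac1{s_{i-1}}-\frac1{s_i}\le\delta$. Let $U\in X_2$ be the solution found in Section \ref{L2}. For any $\lambda\ge0$, it also solves the problem with coefficient $\lambda$ and right-hand side
\[
\vp\mapsto\ell(\vp)-\int_\Gamma(\alpha-\lambda)\,\vu\cdot\vp .
\]
Lemma \ref{holder} and Proposition \ref{gain} show, for $i=1,\dots,N$ in turn, that $U\in X_{s_i}$ and
\[
\|U\|_{X_{s_i}}\le C\|\ell\|_{-1,p}+C\big(1+\|\alpha-\lambda\|_{L^t(\Gamma)}\big)\|U\|_{X_{s_{i-1}}}.
\]
Starting from \eqref{energy} and taking the infimum over $\lambda$, we obtain
\begin{equation}\label{inv}
\|U\|_{X_p}\le C\,\kappa(\alpha)^{-1}(1+\omega(\alpha))^N\|\ell\|_{-1,p}.
\end{equation}
By density, \eqref{W} holds for all $\vp\in\Wt{p'}$. Uniqueness follows from the case $p=2$.

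{\bf (ii) $p<2$.} Condition \eqref{t} is the same for $p$ and $p'$. By (i) and Hahn--Banach, the map $\vu\mapsto a_\alpha(\vu,\cdot)$ is an isomorphism from $\Vs{p'}$ onto $(\Vs p)'$, and its inverse is bounded as in \eqref{inv}. These spaces are reflexive and $a_\alpha$ is symmetric. So the adjoint is the map $\vu\mapsto a_\alpha(\vu,\cdot)$ from $\Vs p$ to $(\Vs{p'})'$, and it has an inverse of the same norm. Lemma \ref{pressure} supplies the pressure.
\end{proof}

\subsection{Strong solution in $W^{2,p}(\Omega)$}

\begin{proof}[\textbf{Proof of Theorem \ref{strong}}]
Put $s=2p$ if $p>\frac32$, and $s=\frac{3p}{3-p}\in(\frac32,3]$ otherwise. On bounded Lipschitz domains we have $W^{1,p}\subset L^s$, $L^p\subset L^{r(s)}$ and
\begin{equation}\label{prod}
\|a\vu\|_{W^{1,p}}\le C\|a\|_{W^{1,q}}\|\vu\|_{W^{1,s}} .
\end{equation}
Indeed, if $p>\frac32$, then $\vu\in L^\infty$ and $a,\nabla\vu\in L^{2p}$. If $p\le\frac32$, then $a\in L^3$, and $\vu\in L^l$ for $\frac1l=\frac1p-\frac1q>\frac1s-\frac13$.

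We first remove $\vh$. Let $\bm H\in\bm W^{1,p}(\Omega)$ extend $\vh$ with comparable norm, and let $\bm\nu$ be a Lipschitz extension of $\vn$. Then $\int_\Gamma\vh\cdot\vp=\int_\Omega\dv((\bm H\cdot\vp)\bm\nu)$. So we may take $\vh=\bm0$, provided that we allow $\vf\in L^p$ and $\FF\in W^{1,p}$. Such data are admissible in Theorem \ref{weak} with the exponent $s$.

\medskip
{\bf (i) Constant friction $\alpha=\lambda$.} Put $K=\kappa(\lambda)^{-1}(\|\vf\|_{L^p}+\|\FF\|_{W^{1,p}})$, so that $\|U\|_{X_s}\le CK$. We must show that $\|JU\|_{W^{1,p}}\le CK$. By linearity and density we may assume that $\vf$ and $\FF$ are smooth on $\overline\Omega$. Then $U\in X_2$, and we apply Lemma \ref{local} with $\eta$ small.

By hypothesis, $\nabla M_0\in W^{1-1/q,q}(\R^2)$. Each entry of $\nabla M$ is thus a sum of terms $\int a(y'-y_3z)\theta(z)\,dz$ with $a\in W^{1-1/q,q}(\R^2)$ and $\theta\in\mathcal D(\R^2)$. As in the usual proof of the trace theorem, the gradient of such a term is at most
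\[
Cy_3^{-3}\int_{|z|\le Cy_3}|a(y'-z)-a(y')|\,dz ,
\]
which lies in $L^q(\R^3_+)$ by H\"older's inequality and Fubini's theorem. Hence $L_0\in W^{1,q}$ on bounded parts of $D$. From \eqref{Gg}, \eqref{G} and \eqref{prod} we get
\[
\|JV\|_{L^p}+\|L_0\vv\|_{W^{1,p}}+\|G\|_{W^{1,p}}+\|\vg\|_{L^p}\le CK .
\]

\emph{Tangential derivatives.} Let $j\in\{1,2\}$ and $\partial_j^dY=(Y(\cdot+d\bm e_j)-Y)/d$. The friction term in \eqref{Mloc} is invariant under these translations. Also $\partial_j^d\vg=\partial_j\vg_d$, where $\vg_d=\int_0^1\vg(\cdot+\theta d\bm e_j)\,d\theta$. So $\partial^d_jV$ satisfies \eqref{M} with the datum
\[
\partial^d_jG-(\partial^d_jE)\,JV(\cdot+d\bm e_j)-(\vg_d\otimes\bm e_j,0).
\]
This datum lies in $L^2$, and its $L^p$ norm is at most $CK$. Applying Proposition \ref{model} and letting $d\to0$, we get $\|\partial_jJV\|_{L^p}\le CK$. If $D=\R^3$, the same holds for $j=3$.

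\emph{Normal derivatives.} Let $D=\R^3_+$ and write $(A+E)JV-G=(\mathbb S,\gamma)$. By \eqref{Mloc}, $\gamma=0$ and
\[
\partial_3(\mathbb S\bm e_3)=-\vg-\partial_1(\mathbb S\bm e_1)-\partial_2(\mathbb S\bm e_2).
\]
So $(\mathbb S\bm e_3,\gamma)$ is bounded by $CK$ in $W^{1,p}$, as are $G$, $\partial_1\vv$ and $\partial_2\vv$. The remaining components $(\partial_3\vv,\sigma)$ of $JV$ enter $(\mathbb S\bm e_3,\gamma)$ through a Lipschitz $4\times4$ matrix. For $E=0$ this matrix is the invertible map
\[
(\bm a,\sigma)\mapsto(a_1,\,a_2,\,2a_3-\sigma,\,-a_3).
\]
For small $\eta$ it therefore has a bounded Lipschitz inverse, and $\|JV\|_{W^{1,p}}\le CK$. By \eqref{chain}, $\|J(\chi U)\|_{W^{1,p}}\le CK$. We sum over a partition of unity.

\medskip
{\bf (ii) General friction.} The coefficient $\alpha$ is the trace of a function in $W^{1,q}(\Omega)$, and $\frac3{2q}-\frac12<\min\{\frac12,\frac3{2s}\}$. So $\alpha$ satisfies \eqref{t} for the exponent $s$, and Theorem \ref{weak} gives $U\in X_s$. By \eqref{prod}, $\vh+(1-\alpha)\vu\in\bm W^{1-1/p,p}(\Gamma)$. Since $U$ solves \eqref{S} with this boundary datum and the coefficient $1$, part (i) applies.
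\end{proof}

\section{Necessity of the additional hypotheses}

Both results below use the following fact. If $s>3$, so that $\Vs s\subset\mathcal C(\overline\Omega)$, then every tangent vector at a point $x_0\in\Gamma$ is the value at $x_0$ of a field in $\Vs s$. To see this, take a Lipschitz tangent field $\vw$ with that value and form $\vw-\mathcal B\dv\vw$.

\subsection{Regularity of the boundary}

That slip conditions need one more derivative of the boundary than the no-slip condition is explained in \cite{BS}, with a planar example for perfect slip. Here is a direct argument for \eqref{S}.

\begin{proposition}\label{nec1}
Let $1<p<\infty$, $\alpha=1$, $\FF=0$ and $\vh=\bm0$. If the velocity solving \eqref{S} belongs to $\bm W^{2,p}(\Omega)$ for every $\vf\in\bm{\mathcal D}(\Omega)$, then $\Gamma$ is of class $W^{3-1/p,p}$.
\end{proposition}

\begin{proof}
Let $s=\max\{4,2p\}$. The functionals $\vp\mapsto\int_\Omega\vf\cdot\vp$ separate the points of the reflexive space $\Vs{s'}$, so they are dense in its dual. By Theorem \ref{weak}, the corresponding velocities are dense in $\Vs s$. Given $x_0\in\Gamma$, two of them, $\vu_1$ and $\vu_2$, are therefore linearly independent at $x_0$. Both are tangent to $\Gamma$, so near $x_0$
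\[
\vn=\pm\frac{\vu_1\times\vu_2}{|\vu_1\times\vu_2|}\qquad\text{on }\Gamma .
\]
Since $\vu_i\in\bm W^{2,p}\cap\bm W^{1,2p}\cap\mathcal C(\overline\Omega)$, the right-hand side is of class $W^{2,p}$ in $\Omega$ near $x_0$. The trace of its gradient is then of class $W^{1-1/p,p}$, and so is the tangential part $\nabla_\tau\vn$.
\end{proof}

\begin{remark}
A circular cylinder closed by two hemispheres is $\mathcal C^{1,1}$, but its curvature jumps across two circles. So $\bm W^{2,p}$-regularity fails there for all $p\ge2$.

For an example covering all $p>1$, let part of $\Gamma$ be a graph $x_3=\psi(x_1)$ with $\psi''=\sum_{j\ge1}j^{-2}\cos(2^jx_1)$. If $\theta\in\mathcal D(\R^2)$ has integral $1$, the Fourier transform of $\theta\psi''$ at $(2^j,0)$ is asymptotic to $\frac12j^{-2}$. But the transform of a compactly supported function in $W^{1-1/p,p}(\R^2)$ is $O(|\xi|^{-(1-1/p)})$.
\end{remark}

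\subsection{Non-constant friction}

\begin{proposition}\label{nec2}
Let $p\in(1,\infty)$, $p\ne2$. There is no constant $C$ such that the solution of \eqref{S} with $\vf=\bm0$ and $\vh=\bm0$ satisfies $\|\vu\|_{W^{1,p}}\le C\|\FF\|_{L^p}$ for all $\FF\in\mathbb L^p(\Omega)$ and all $\alpha\in L^\infty(\Gamma)$ with $\alpha\ge1$.
\end{proposition}

\begin{proof}
By \eqref{HB} and the duality argument in the proof of Theorem \ref{weak}, we may assume $p>2$. We concentrate the friction near a curve. A curve has zero $H^1$-capacity, whereas $W^{1,p}$ functions have a trace on it.

Take $x_0\in\Gamma$ and $\vu_0\in\Vs{p+3}$ with $\vu_0(x_0)\ne\bm0$. Let $\ell=a_1(\vu_0,\cdot)$, represented as in \eqref{HB}. In a chart at $x_0$, with $d>0$ small and $k>1/d$, put
\[
\Sigma=[-d,d]\times\{0\}\times\{0\},\qquad
\Gamma_k=\Phi\big([-d,d]\times[0,\tfrac1k]\times\{0\}\big),\qquad\alpha_k=1+k\bm1_{\Gamma_k}.
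\]
We take $d$ so small that $|\vu_0|\ge c>0$ on every $\Gamma_k$. The velocity $\vu_k$ corresponding to $\alpha_k$ minimizes over $\Vs2$ the functional
\[
\mathcal E_k(\vw)=a_1(\vw-\vu_0,\vw-\vu_0)+k\int_{\Gamma_k}|\vw|^2 .
\]
Define a cut-off function $\theta_k$, equal to zero outside the chart, by
\[
\theta_k(\Phi(y))=\min\Big\{1,\ \frac{\log_+(d/\operatorname{dist}(y,\Sigma))}{\log(kd)}\Big\}.
\]
Then $0\le\theta_k\le1$, $\theta_k=1$ on $\Gamma_k$, $\theta_k\to0$ almost everywhere, and $\|\nabla\theta_k\|_{L^2}^2\le C/\log(kd)$. As $\vu_0$ is bounded, $\theta_k\vu_0\to\bm0$ in $\bm H^1$. The field
\[
\vw_k=\vu_0-\theta_k\vu_0+\mathcal B\dv(\theta_k\vu_0)\in\Vs2
\]
vanishes on $\Gamma_k$, so $\mathcal E_k(\vu_k)\le\mathcal E_k(\vw_k)\to0$. Therefore
\begin{equation}\label{lim}
\vu_k\to\vu_0\ \text{ in }\bm H^1(\Omega),\qquad k\int_{\Gamma_k}|\vu_k|^2\to0 .
\end{equation}

Suppose that $(\vu_k)$ were bounded in $\bm W^{1,p}(\Omega)$, and fix $m\in(2,p)$. By interpolation, $\vu_k\to\vu_0$ in $\bm W^{1,m}(\Omega)$. The two-dimensional embedding of $W^{1,m}$ into the continuous functions, applied on the slices $y_1=\text{const}$, gives
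\[
k\int_{\Gamma_k}|\vu_k-\vu_0|^2\le C\|\vu_k-\vu_0\|_{W^{1,m}}^2\to0 .
\]
Together with \eqref{lim}, this yields $k\int_{\Gamma_k}|\vu_0|^2\to0$. But this quantity is at least $2dc^2$, a contradiction.
\end{proof}

\end{document}
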